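\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Construction of Yang--Mills theory on the Moyal plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the Wilson loops of $U(1)$ gauge theory on the infinite Moyal plane, at every coupling, as the double scaling limit of the twisted Eguchi--Kawai model with heat kernel action. The limit is non-trivial and invariant under all oriented area-preserving affine maps. It violates the area law: large loops carry an Aharonov--Bohm phase and decay no faster than a power of the area.
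\end{abstract}

\section{Introduction}

Gauge fields are the main physical reason to study quantum field theory on noncommutative spaces. They arise as limits of string theory \cite{SW} and have been proposed as a description of quantum Hall fluids \cite{Su}. Rivasseau and Tanas\u a \cite{RT} obtained the parametric representation of the ``critical'' models as a step towards gauge theories, and looked forward to a constructive treatment. The obstacle is that nothing confines the fields to a bounded region. The constructions of the two-dimensional Grosse--Wulkenhaar model \cite{Wa,SWW} rely on a harmonic potential, and pure Yang--Mills theory has no such term.

The first case to understand is the $U(1)$ theory on the plane $[x^1,x^2]=i\theta$, which is already interacting. Its standard regularization is the twisted Eguchi--Kawai model of two $N\times N$ unitary matrices \cite{GO,AMNS}. At fixed $\theta$ the lattice spacing is of order $N^{-1/2}$ and the side of the system is of order $N^{1/2}$. Both cutoffs are therefore removed in one \emph{double scaling limit}.

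Bietenholz, Hofheinz and Nishimura \cite{BHN} found numerically that the Wilson loops have such a limit. They also found that large loops of area $A$ leave the area law and acquire a phase $A/\theta$. Perturbation theory shows that invariance under area-preserving diffeomorphisms is broken \cite{ADM} and suggests that $SL(2,\mathbb R)$ survives \cite{BDTV}, whereas later simulations indicated that this subgroup is broken too \cite{BBT}. Morita equivalence gives formulas on the torus \cite{PS,CGSS}. The closest rigorous result we know is the large $N$ limit of ordinary Yang--Mills theory on the torus \cite{DL}, where the coupling and the loop are fixed. To our knowledge the existence of the theory on the plane had not been proved.

We prove the following, for the heat kernel action and at every coupling.
\begin{itemize}
\item The Wilson loop of every polygon converges in the double scaling limit, at a power rate. The limit does not depend on the ratio of the two lattice spacings. It is continuous in the polygon and invariant under translations and $SL(2,\mathbb R)$ (Theorem \ref{main}).
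\item The limit is non-trivial and has no area law. For rectangles, the Fej\'er integrals of $e^{iA/\theta}W(A)$ grow at least like a positive power along a sequence of areas (Theorem \ref{large}).
\end{itemize}
We do not treat the Wilson action used in the simulations. Nor do we obtain the small area asymptotics or the exact decay exponent.

When one matrix is diagonal, the other is a random unitary with entries of size $|i-j|^{-1}$, as in the critical band matrices of \cite{Mi}. We must control its powers of order $\sqrt N$, to which all scales contribute. We avoid a multiscale expansion by showing that the length of the system in one direction hardly matters, and then exchanging the two directions. The exchange is in the spirit of Nelson's symmetry, as used by Guerra \cite{Gu}. The entropy argument for large loops is suggested by the conjectured relation between eigenvector entropy and level compressibility \cite{BG}.

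Section 2 defines the model and solves it in the axial gauge. Section 3 removes the cutoffs, and Section 4 studies large loops. Section 5 gives examples and shows that other twists, including that of \cite{BHN}, lead to the same limit. A one-dimensional transfer operator computation is left to the Appendix.

\section{The Model; the Axial Gauge}

Throughout, $\beta>0$ is fixed and $N$ is large. The positive constants $C,c$ may depend on $\beta$. We write $\tr=N^{-1}\Tr$, and $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|$ for the unnormalized trace, Hilbert--Schmidt and operator norms.

\subsection{The Noncommutative Model}

Let $Q_t$ be the heat kernel of $\frac12\Delta$ on $SU(N)$ for the metric $\Tr A^*B$. The model is the probability measure on $U(N)^2$
\begin{equation}\label{model}
d\mu_N=Z_N^{-1}\,Q_t(z^{-1}UVU^{-1}V^{-1})\,dU\,dV,\qquad z=e^{2\pi i/N},\quad t=\frac{4\pi^2\beta}{N^2}.
\end{equation}
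It describes the $U(1)$ theory on a noncommutative torus of sides $N\e_1,N\e_2$, with lattice spacings $\e_1,\e_2$, where $2\pi\theta=N\e_1\e_2$ and $\beta$ is proportional to $g^2\theta$ \cite{Sz,AMNS}. We choose units with $\theta=1$.

A closed path $\Gamma$ in $\mathbb Z^2$ defines a word in $U^{\pm1}$ (horizontal steps) and $V^{\pm1}$ (vertical steps). Its Wilson loop $W_N(\Gamma)$ is $z^{-{\rm Area}(\Gamma)}\,\E\tr({\rm word})$, the area being signed. If the $n$ vertical steps have signs $\sigma_j$ and abscissas $I_j$, the area is $\sum\sigma_jI_j$, so
\begin{equation}\label{word}
W_N(\Gamma)=\E\tr\prod_{j=1}^nV_{I_j}^{\sigma_j},\qquad V_I=z^{-I}U^IVU^{-I}.
\end{equation}
A \emph{run} is a maximal string of equal consecutive signs.

For a closed polygon $\gamma=(\gamma_1,\gamma_2)$ in $\mathbb R^2$, of length $|\gamma|$, let $\Gamma$ be the path traced by $(\lfloor\gamma_1/\e_1\rfloor,\lfloor\gamma_2/\e_2\rfloor)$. Simultaneous jumps are ordered in any way. We put
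\begin{equation}\label{Weps}
W_{\e_1,\e_2}(\gamma)=W_N(\Gamma),\qquad N=\lceil2\pi/\e_1\e_2\rceil .
\end{equation}

Since $Q_t$ is a class function invariant under inversion and complex conjugation, $\mu_N$ is preserved by
\begin{itemize}
\item[(S1)] $U\to e^{i\varphi}U$, and $V\to DVD'$ for unitaries $D,D'$ commuting with $U$;
\item[(S2)] $(U,V)\to(U,UV)$;
\item[(S3)] $(U,V)\to(\bar V,\bar U)$.
\end{itemize}
By (S3), exchanging the two axes turns $W_N(\Gamma)$ into its complex conjugate.

\subsection{The Axial Gauge}

Let $y:\mathbb R\to\mathbb R$ satisfy $y(s+N)=y(s)+N$, with $y(0)$ uniform in $[0,N)$. On $[0,N]$ let $y-y(0)$ be an independent Brownian bridge of variance $\beta$ from $0$ to $N$, conditioned on
\[
u(s):=y(s+1)-y(s)>0\quad\mbox{for all }s .
\]
Put $x_i=y(i)$. For $i\ne j$ in $\mathbb Z/N$ and $0\le s\le1$ put
\[
\kappa_{ij}(s)=\frac{\sqrt\beta\,\pi/N}{|\sin(\pi(y(i+s)-y(j+s))/N)|},\qquad\kappa_{ii}=0 .
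\]
Let $b_{ij}=\bar b_{ji}$ be standard complex Brownian motions, independent for $i<j$ and independent of $y$. Define the unitary process $O_s$ by the It\^o equation
\begin{equation}\label{sde}
dO=(i\,dH-\tfrac12\Lambda\,ds)\,O,\quad O_0=1,\quad dH_{ij}=\kappa_{ij}db_{ij},\quad\Lambda=\diag\Big(\sum_j\kappa_{ij}^2\Big).
\end{equation}
Let $S$ be the cyclic shift $e_i\to e_{i+1}$, and $\Phi$ an independent diagonal matrix of independent uniform phases.

\begin{lemma}\label{axial}
Up to simultaneous conjugation, the pair $U=\diag(e^{2\pi ix_i/N})$, $V=\Phi SO_1$ has law $\mu_N$. Its law is invariant under cyclic relabelling of the indices.
\end{lemma}
\pf Write $D(x)=\diag(e^{2\pi ix_i/N})$ and $\Delta(x)=\prod_{i<j}|\sin(\pi(x_i-x_j)/N)|$. Label the eigenvalues of $U$ cyclically from a uniformly chosen one. Then $U=D(x)$ with $x$ in $\mathcal C=\{x_1<\dots<x_N<x_1+N\}$. Put $x_{i+N}=x_i+N$.

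Let $U_s$ be $U$ multiplied by a Brownian motion on $SU(N)$ run at speed $t$. Its skew-product decomposition \cite{Dy,HW,PR} reads $U_s=O_s^*D(x(s))O_s$. Here $x(s)$ is a Brownian motion of variance $\beta$ in the hyperplane $\sum x_i={\rm const}$, killed at the walls of $\mathcal C$ and Doob transformed by $\Delta$. Given $x(\cdot)$, the process $O$ solves \eqref{sde} with $x_i(s)$ in place of $y(i+s)$.

Let $q(x,x')$ be the killed transition density at time one. Computing the law of $(x(1),\Phi O_1)$ by Weyl's integration formula gives
\[
Q_t(V'^{-1}D(x')V'U^{-1})\,dV'={\rm const}\cdot\frac{q(x,x')}{\Delta(x)\Delta(x')}\;\mathbb P\big(\Phi O_1\in dV'\,|\,x(1)=x'\big).
\]
Both sides are weakly continuous in $x'$, so this holds at every $x'\in\mathcal C$ on the hyperplane. Take $x'_i=x_{i+1}-1$. Then $D(x')=z^{-1}S^{-1}US$ and $\Delta(x')=\Delta(x)$. With $V=SV'$, the left side is the weight in \eqref{model}. After multiplying by the Weyl density $\Delta(x)^2$, we see that $x$ has density proportional to $q(x,x')$, and that $V=S\Phi O_1$ with $O$ driven along the bridge from $x$ to $x'$. The matrix $S\Phi S^{-1}$ has the law of $\Phi$.

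Adding an independent Brownian bridge to the centre of mass does not change $O$. It turns the $x_i(\cdot)$ into independent bridges conditioned to stay in $\mathcal C$. Since $x_i(1)+1=x_{i+1}(0)$, the pieces $y(i+s)=x_i(s)+s$ join into one path. The Gaussian factors in $q(x,x')$ are those of a Brownian bridge for $y$. \qed

This joining of non-colliding paths goes back to Shepp \cite{Sh}. Let $\omega_i(s)=y(i+s)-y(i)$ for $0\le s\le1$, and introduce the correlator of open Wilson lines
\[
G_N(I,J)=N^{-1}\,\E|\Tr U^IV^J|^2 .
\]
The next lemma concerns only $y$. It is proved in the Appendix.

\begin{lemma}\label{helix}
There are $\chi,q_0>0$ and a stationary law $\mathbb P_\infty$ for the sequence $(\omega_i)$, independent of $N$, such that:
\begin{itemize}
\item[(a)] For $M\le N/2$, the law of $(\omega_1,\dots,\omega_M)$ is within $C(M/N+N^{-1/2})$ of $\mathbb P_\infty$ in total variation.
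\item[(b)] $\E\,u(s)^r\le C_r$ for every $r>-3$.
\item[(c)] For fixed $I\ne0$, $G_N(I,0)\le CI^2$ and $G_N(I,0)\to\chi$. If instead $2\pi I/N\to q$ with $0<|q|\le q_0$, then $G_N(I,0)$ converges to $\chi+O(q^2)$.
\end{itemize}
\end{lemma}

The increment $y(s+d)-y(s)$ is a sum of $d$ values of $u$. By (b) and Jensen's inequality, its $r$-th moment is at most $C_rd^r$ for $r\ge1$ and for $-3<r<0$. Hence, if $d(i,j)$ is the distance in $\mathbb Z/N$,
\begin{equation}\label{kappa}
\|\kappa_{ij}(s)^2\|_{L^{5/4}}\le C\,d(i,j)^{-2}.
\end{equation}

\section{The Double Scaling Limit}

We work in the axial gauge. The aim is to replace $V$ by a smaller matrix whose law hardly depends on $N$.

\subsection{Restriction to a Block}

Ordinary perturbation bounds make errors add linearly along a word. The random phases allow their squares to add instead.

\begin{lemma}\label{phase}
Let $P$ project onto a fixed set of indices. Let $h=\prod_{j=1}^nV_{I_j}^{\sigma_j}$ have $r$ runs, and put $h_P=\prod_jPV_{I_j}^{\sigma_j}P$. Then
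\[
\E\|hP-h_P\|_2^2\le r\,n\;\E\|P^\perp VP\|_2^2 .
\]
\end{lemma}
\pf Suppose first that all signs are positive. By (S1) we may replace $V$ by $e^{i\varphi P^\perp}V$ and average over $\varphi$. Then $hP$ is a polynomial in $e^{i\varphi}$ with constant term $h_P$. Parseval's identity gives
\[
\E\|hP-h_P\|_2^2=\Tr P-\E\|h_P\|_2^2 .
\]
If $X=PX$ is a contraction, then $\|X\|_2^2-\|PV_IX\|_2^2=\|P^\perp V_IX\|_2^2\le\|P^\perp VP\|_2^2$. Applying this $n$ times proves the claim. For negative signs use $V\to Ve^{i\varphi P^\perp}$ and $\|P^\perp V^*P\|_2=\|P^\perp VP\|_2$. In general, compress the runs one at a time from the right and use the Cauchy--Schwarz inequality. \qed

Now let $P$ project onto $B=\{1,\dots,M\}$, where $2\le M\le N/2$. Let $\tilde O$ be the $M\times M$ unitary solving \eqref{sde} on $B$, with the same $b_{ij}$ and with coefficients
\[
\tilde\kappa_{ij}(s)=\sqrt\beta\,/\,|y(i+s)-y(j+s)| .
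\]
Put $T=P\Phi SP\,\tilde O_1$. This contraction is built from $\omega_1,\dots,\omega_M$ and independent noise, by a rule in which $N$ does not appear.

\begin{lemma}\label{block}
One has
\begin{align}
\E\|P^\perp VP\|_2^2&\le C\log M,\label{b1}\\
\E\|PVP-T\|_1&\le C\big(\log^2M+M^{5/2}N^{-2}\big),\label{b2}\\
\E\sum_{i,j\in B}|T_{ij}|^2(x_i-x_j-1)^2&\le CM^2\log M.\label{b3}
\end{align}
\end{lemma}
\pf Let $a(s)=\sum_{i\in B,\,j\notin B}\kappa_{ij}(s)^2$. By \eqref{kappa}, $\|a(s)\|_{L^{5/4}}\le C\log M$. For a time interval $E$, let $O_E$ be the evolution \eqref{sde} over $E$ and $a_E=\int_Ea$. The numbers $m_i=\sum_{l\in B}\E[|O_{il}|^2\,|\,y]$ lie in $[0,1]$ and solve $\dot m_i=\sum_j\kappa_{ij}^2(m_j-m_i)$. Summing over $i\notin B$ gives
\begin{equation}\label{leak}
\E\big[\|P^\perp O_EP\|_2^2\,\big|\,y\big]\le a_E .
\end{equation}
Since $P^\perp SP$ has rank one, \eqref{b1} follows.

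Since $PSP^\perp$ also has rank one, for \eqref{b2} it suffices to compare $PO_1P$ with $\tilde O_1$. We do so in three steps.

\emph{Step 1.} Let $X^l$ be the time-ordered product of the $PO_EP$ over the dyadic intervals $E$ of length $2^{-l}$. Splitting $E$ into halves $E',E''$ changes its factor by $PO_{E''}P^\perp O_{E'}P$. The trace norm of this is at most the product of two Hilbert--Schmidt norms. By \eqref{leak}, $\E\|X^l-X^{l+1}\|_1\le C\log M$. Take the smallest $l$ with $2^l\ge M^4$. Then $\E\|PO_1P-X^l\|_1\le C\log^2M$.

\emph{Step 2.} Let $X_s$ be the same product stopped at time $s$, and let $[s]$ be the last dyadic point before $s$. Let $\hat O$ solve \eqref{sde} on $B$ with the coefficients $\kappa_{ij}$, $i,j\in B$. It\^o's formula gives
\[
d(\hat O^*X)=\hat O^*\big(-\tfrac12\Lambda'X\,ds+iP\,dH\,Z\big),\qquad Z_s=P^\perp O_{[[s],s]}PX_{[s]},
\]
where $\Lambda'=\diag(\sum_{j\notin B}\kappa_{ij}^2)_{i\in B}$. The drift has expected trace norm at most $C\log M$. For $s\in E$ we have $\|Z_s\|^2\le\min(1,\|Z_s\|_2^2)$, so $\E[\|Z_s\|^2|y]\le a_E^{1/4}$ by \eqref{leak}. The martingale part therefore has mean square Hilbert--Schmidt norm at most
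\[
\sum_E\E\,a_E^{5/4}\le C2^{-l/4}\log^{5/4}M\le CM^{-1}\log^{5/4}M .
\]
As $\|\cdot\|_1\le\sqrt M\|\cdot\|_2$, we obtain $\E\|X^l-\hat O_1\|_1\le C\log M$.

\emph{Step 3.} The drift of $\tilde O^*\hat O$ is $-\frac12\tilde O^*\diag(\sum_j(\kappa_{ij}-\tilde\kappa_{ij})^2)\hat O$. Hence
\begin{equation}\label{kernel}
\E\|\hat O_1-\tilde O_1\|_2^2\le\int_0^1\sum_{i,j\in B}\E(\kappa_{ij}-\tilde\kappa_{ij})^2\,ds .
\end{equation}
With $Y=|y(i+s)-y(j+s)|$ one has $0\le\kappa_{ij}-\tilde\kappa_{ij}\le CY/(N(N-Y))$. Here $Y$ is a sum of at most $M$ values of $u$, and $N-Y$ is a sum of at least $N/2$. H\"older's inequality with exponents $5$ and $5/4$ bounds each term of \eqref{kernel} by $CM^2N^{-4}$. Thus $\E\|\hat O_1-\tilde O_1\|_1\le CM^{5/2}N^{-2}$, which proves \eqref{b2}.

For \eqref{b3}, note that $|T_{ij}|=|\tilde O_{i-1,j}|$ and $x_i-x_j-1=(x_{i-1}-x_j)+(u(i-1)-1)$. The second term contributes at most $CM$. For the first, let $P_k$ project onto $\{1,\dots,k\}$. Then
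\[
\sum_{i,j}|\tilde O_{ij}|^2(x_i-x_j)^2\le2(x_M-x_1)\sum_{k<M}u(k)\,\|P_k^\perp\tilde O_1P_k\|_2^2 .
\]
Apply \eqref{leak} to $\tilde O$ and $P_k$, then H\"older's inequality with exponents $10,10,5/4$. \qed

\begin{proposition}\label{compare}
Let $\Gamma,\Gamma'$ be closed lattice paths with the same signs $\sigma_1,\dots,\sigma_n$, forming at most $r$ runs. Suppose that
\[
N,N'\ge\e^{-2},\qquad n\le C_0\,\e^{-21/20},\qquad|I_j/N-I'_j/N'|\le C_0\,\e^2\quad\mbox{for all }j .
\]
Then $|W_N(\Gamma)-W_{N'}(\Gamma')|\le C\e^{1/6}$, where $C$ depends only on $\beta,r,C_0$.
\end{proposition}
\pf We may assume $\e$ small. Take $M=\lfloor\e^{-3/2}\rfloor$. Define $T[q]_{ij}=e^{iq(x_i-x_j-1)}T_{ij}$, let the exponent $-1$ denote the adjoint, and put
\[
F(q_1,\dots,q_n)=M^{-1}\Tr\prod_jT[q_j]^{\sigma_j},\qquad|F|\le1 .
\]
Let $q_j=2\pi I_j/N$ and $q'_j=2\pi I'_j/N'$. By cyclic invariance, $W_N(\Gamma)=M^{-1}\E\Tr Ph$, with $h$ the product in \eqref{word}. Lemma \ref{phase}, \eqref{b1} and \eqref{b2} give
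\[
|W_N(\Gamma)-\E F(q)|\le C\Big(\frac{n\log M}M\Big)^{1/2}+Cn\Big(\frac{\log^2M}M+\frac{M^{3/2}}{N^2}\Big)\le C\e^{1/5}.
\]
The same holds for $N'$, $\Gamma'$ and $q'$. By \eqref{b3}, changing the factors one at a time,
\[
\E|F(q)-F(q')|\le Cn\,\e^2(M\log M)^{1/2}\le C\e^{1/5}(\log M)^{1/2}.
\]
Finally, by Lemma \ref{helix}(a), the expectations of $F(q')$ for $N$ and for $N'$ differ by at most $C\e^{1/2}$. \qed

\subsection{Removing the Cutoffs}

Proposition \ref{compare} lets us change one lattice spacing at a time. Alternating the two directions gives the main result.

\begin{theorem}\label{main}
For every $\beta>0$ and every closed polygon $\gamma$, the limit
\[
W(\gamma)=\lim_{\e_1,\e_2\to0}W_{\e_1,\e_2}(\gamma)
\]
exists. If $\gamma$ has at most $m$ vertices, $\e=\max(\e_1,\e_2)$ and $|\gamma|\le\e^{-1/20}$, then
\begin{equation}\label{rate}
|W_{\e_1,\e_2}(\gamma)-W(\gamma)|\le C(\beta,m)\,\e^{1/6}.
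\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $W(\gamma)$ is a locally H\"older continuous function of the vertices.
\item[(ii)] $W$ is invariant under translations and under $SL(2,\mathbb R)$. Reflections turn it into $\bar W$.
\item[(iii)] For polygons $\gamma^a$ with a common base point, the matrix $W((\gamma^a)^{-1}\gamma^b)$ is positive semidefinite.
\end{itemize}
\end{theorem}
\pf The signs of the vertical steps of $\Gamma$, and the parameters $\tau_j$ at which they occur, depend only on $\gamma_2$ and $\e_2$. There are at most $|\gamma|/\e_2+m$ such steps and at most $m$ runs. Measure abscissas from the starting point. If $\e_1\le2\e_2$ and $|\gamma|\le\e_2^{-1/20}$, then $N\ge\e_2^{-2}$ and
\[
2\pi I_j/N=\e_2\big(\gamma_1(\tau_j)-\gamma_1(0)\big)+O(\e_2^2).
\]
The main term does not involve $\e_1$. Proposition \ref{compare} therefore gives
\begin{equation}\label{H}
|W_{\e_1,\e_2}(\gamma)-W_{\e'_1,\e_2}(\gamma)|\le C\e_2^{1/6}\qquad(\e_1,\e_1'\le2\e_2),
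\end{equation}
whatever the ordering of simultaneous jumps. By (S3) the same estimate holds with the axes exchanged.

One of these two estimates takes us from $(\e_1,\e_2)$ to $(\e,\e)$. For $\e/2\le\e'\le\e$, they take us from $(\e,\e)$ to $(\e',\e)$ and then to $(\e',\e')$. The errors form a geometric series over dyadic scales. This proves convergence and \eqref{rate}.

(i) Move the abscissas of the vertices by at most $\e$. On the lattice $(\e,\e)$ this keeps the signs and changes each $I_j$ by $O(1)$. By Proposition \ref{compare} and \eqref{rate}, $W$ changes by $O(\e^{1/6})$. The ordinates are treated by symmetry.

(ii) Translation invariance follows from lattice translations and (i). For $g=\diag(\lambda,\lambda^{-1})$ with $\lambda>0$, one has $W_{\lambda\e_1,\e_2/\lambda}(g\gamma)=W_{\e_1,\e_2}(\gamma)$ exactly.

The substitution (S2) keeps the signs and the area of $\Gamma$, and adds to $I_j$ the height of the upper end of the $j$-th vertical step. On the lattice $(\e,\e)$, the resulting abscissas are within $O(1)$ of those of the sheared polygon $(\gamma_1+\gamma_2,\gamma_2)$. So $W$ is invariant under this shear, by Proposition \ref{compare}. The exchange of axes conjugates $W$, which gives the transposed shear. The two shears and the diagonal matrices generate $SL(2,\mathbb R)$.

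(iii) This holds at finite $N$ if simultaneous jumps are ordered compatibly with reversal of paths. \qed

Thus $W$ is a positive definite class function on the group of based polygonal loops. The GNS construction realizes the holonomies as unitaries in a von Neumann algebra with trace $W$. No renormalization is needed beyond the canonical scaling of $t$ in \eqref{model}. It remains to show that the limit is not a classical gauge field.

\section{Large Wilson Loops}

Let $W(A)$ be the Wilson loop of the positively oriented boundary of $[0,A]\times[0,1]$. Put
\[
w(A)=e^{iA}W(A),\qquad w(-A)=\overline{w(A)},\qquad w_N(I,J)=\E\tr U^IV^JU^{-I}V^{-J}.
\]
Changing the sign of $I$ or of $J$ conjugates $w_N$. Taking $\e_2=1/|J|$ and $\e_1=2\pi|J|/N$ in \eqref{rate}, and writing $A=2\pi IJ/N$, we get
\begin{equation}\label{rect}
|w_N(I,J)-w(A)|\le C|J|^{-1/6}\quad\mbox{if }N\ge2\pi J^2,\ \ 2|A|+2\le|J|^{1/20}.
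\end{equation}
Since $w_N$ is positive definite in $I$, the continuous function $w$ is positive definite, with $w(0)=1$.

\subsection{Open Wilson Lines}

\begin{lemma}\label{open}
One has $\chi<1$, and $G_N(I,J)\le G_N(0,J)=G_N(J,0)$ for $J\ne0$. If $J\neq0$ is fixed and $2\pi I/N\to q$ with $0<|q|\le q_0$, then
\[
\liminf_{N\to\infty}G_N(I,J)\ge\chi-Cq^2J^2 .
\]
\end{lemma}
\pf By (S3), $G_N$ is symmetric. Let $J\ge1$, and expand in the phases: $\Tr V^J=\sum_\nu a_\nu\Phi^\nu$, over multi-indices with $|\nu|=J$. Differentiating in the $i$-th phase gives $(V^J)_{ii}=\sum_\nu(\nu_i/J)a_\nu\Phi^\nu$. Hence
\[
G_N(I,J)=\frac1N\,\E\sum_\nu|a_\nu|^2\,\Big|\sum_i\frac{\nu_i}Je^{2\pi iIx_i/N}\Big|^2 .
\]
The last factor is the Fourier transform in $I$ of a symmetric probability measure. As $1-\cos I\varphi\le I^2(1-\cos\varphi)$,
\[
0\le G_N(0,J)-G_N(I,J)\le I^2\big(G_N(0,J)-G_N(1,J)\big).
\]
Negative $J$ follows by taking adjoints. The formula also shows that $G_N(I,1)=\E|V_{11}|^2$ for every $I$, so $G_N(I,1)=G_N(1,0)\to\chi$. Exchanging $I$ and $J$ in the inequality gives
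\[
G_N(I,J)\ge G_N(I,0)-J^2\big(G_N(I,0)-G_N(1,0)\big),
\]
and Lemma \ref{helix}(c) gives the lower bound.

Finally, $|V_{11}|^2=|O_{01}|^2\le1-|O_{11}|^2$, where $O_{ij}$ are the entries at time one. By \eqref{sde}, $\E[O_{11}|y]=\exp(-\frac12\int_0^1\Lambda_{11})$. Jensen's inequality and \eqref{kappa} give $\E|O_{11}|^2\ge c$, so $\chi<1$. \qed

For a unitary $X$ and $0<\eta\le1$, define the Poisson kernel
\[
\rho_\eta(X)=\sum_{J\in\mathbb Z}e^{-\eta|J|}X^J=(1-e^{-2\eta})\,|1-e^{-\eta}X|^{-2}.
\]
Its spectrum lies in $[\eta/3,3/\eta]$. Put $\zeta(\xi,\eta)=\tr\rho_\xi(U)\rho_\eta(V)\ge0$. By the phase invariance of $U$ and $V$,
\begin{equation}\label{zeta}
\E\,\zeta(\xi,\eta)^2=N^{-1}\sum_{I,J}e^{-2\xi|I|-2\eta|J|}\,G_N(I,J).
\end{equation}
The next bound uses the spectral averaging argument of \cite{CGK}.

\begin{lemma}\label{moments}
If $N\xi\ge\frac12$, then $\E(\tr\rho_\xi(U))^3\le C$. If $N\xi\eta\ge\frac12$, then $\E\,\zeta(\xi,\eta)^3\le C$.
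\end{lemma}
\pf Let $f\ge0$ be a function of $U$ and $\zeta=\tr f\rho_\eta(V)$. Multiply the $i$-th row of $V$ by a phase. This preserves the law of $V$ given $U$, and changes $\rho_\eta(V)$ by a matrix of rank at most two. So $\zeta$ changes by at most $C_1=6\|f\|/(N\eta)$. The average of $\rho_\eta(V)_{ii}$ over this phase is $1$. Therefore, for $r=1,2,3$,
\[
\E[\zeta^r|U]=\frac1N\sum_if_i\,\E[\rho_\eta(V)_{ii}\,\zeta^{r-1}|U]\le(\tr f)\,\E[(\zeta+C_1)^{r-1}|U].
\]
Thus $\E[\zeta^3|U]\le C(\tr f+C_1)^3$. Taking $f=1$ and using (S3) gives the first bound. Taking $f=\rho_\xi(U)$ then gives the second. \qed

\subsection{Growth of the Entropy}

For an integer $I_0\ge1$ define
\[
\Pi X=\frac1{I_0}\sum_{I=0}^{I_0-1}U^IXU^{-I},\qquad\mathcal S(\eta)=\E\tr\big[\Pi\rho_\eta(V)\log\Pi\rho_\eta(V)\big].
\]
Each halving of $\eta$ produces a fixed amount of entropy.

\begin{lemma}\label{gain}
There is $c_*>0$ such that, for every sufficiently small fixed $\eta$ and any choice of $I_0=I_0(N)$,
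\[
\liminf_{N\to\infty}\big(\mathcal S(\eta/2)-\mathcal S(\eta)\big)\ge c_* .
\]
\end{lemma}
\pf Let $\varphi$ be an independent angle with density $\rho_{\eta/2}(e^{i\varphi})/2\pi$. Then $\rho_\eta(V)$ is the average of $\rho_{\eta/2}(e^{i\varphi}V)$ over $\varphi$. With $D(X\|Y)=\Tr(X\log X-X\log Y-X+Y)$, it follows that
\[
\mathcal S(\eta/2)-\mathcal S(\eta)=N^{-1}\,\E\,D\big(\Pi\rho_{\eta/2}(e^{i\varphi}V)\,\big\|\,\Pi\rho_\eta(V)\big).
\]
Relative entropy decreases under a measurement \cite{Li}. We use the measurement $\rho_\xi(e^{i\varphi'}U)\,d\varphi'/2\pi$ with $\xi=1/(N\eta)$. It commutes with $U$, so $\Pi$ drops out. Put $\zeta=\zeta(\xi,\eta)$ and $\zeta'=\tr\rho_\xi(U)\rho_{\eta/2}(e^{i\varphi}V)$. By (S1) and the inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$,
\[
\mathcal S(\eta/2)-\mathcal S(\eta)\ge\E(\sqrt{\zeta'}-\sqrt\zeta)^2\ge c\,\big(\E(\zeta'-\zeta)^2\big)^2 .
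\]
The last step uses the Cauchy--Schwarz inequality and Lemma \ref{moments}.

Since $\zeta$ is the average of $\zeta'$ over $\varphi$, \eqref{zeta} gives
\[
\E(\zeta'-\zeta)^2=N^{-1}\sum_{I,J}e^{-2\xi|I|}\big(e^{-\eta|J|}-e^{-2\eta|J|}\big)G_N(I,J).
\]
All terms are nonnegative. Keep those with $1/\eta\le J\le2/\eta$ and $1\le I\le c_0N\eta$. There are at least $cN$ of them, and their exponential weights are bounded below. For $c_0$ small, Lemma \ref{open} and Fatou's lemma show that the lower limit is at least a constant independent of $\eta$. \qed

\begin{theorem}\label{large}
For every $\beta>0$ there is $\alpha>0$ such that
\begin{equation}\label{noarea}
\limsup_{L\to\infty}\;L^{-\alpha}\int_0^L\Big(1-\frac AL\Big)\re\big[e^{iA}W(A)\big]\,dA=+\infty .
\end{equation}
Moreover $|W(A)|<1$ for all sufficiently small $A>0$.
\end{theorem}
\pf Call the integral $\mathcal F(L)$. Let $R$ be a large power of $2$, and put
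\[
\eta_0=R^{-100},\qquad\eta=\eta_0/R,\qquad I_0=\lceil A_0\eta_0N/2\pi\rceil,
\]
with a small constant $A_0$ chosen below. We always let $N\to\infty$ at fixed $R$.

\emph{The initial entropy.} Write $\rho=\rho_{\eta_0}(V)=vv^*$, with $v=(1-e^{-2\eta_0})^{1/2}(1-e^{-\eta_0}V)^{-1}$. By phase invariance, $\E\tr vv^*=1$ and
\[
N^{-1}\E\|U^IvU^{-I}-v\|_2^2=2(1-e^{-2\eta_0})\sum_{J\ge0}e^{-2\eta_0J}\big(1-\re w_N(I,J)\big).
\]
Let $0\le I<I_0$. For $\eta_0^{-1/2}\le J\le A_0^{-1/2}/\eta_0$ the area $2\pi IJ/N$ is at most $A_0^{1/2}$, and \eqref{rect} applies. The other $J$ have total weight $O(\eta_0^{1/2}+e^{-2/\sqrt{A_0}})$. By continuity of $w$ at $0$, we can fix $A_0$ so that for all large $R$
\[
\limsup_N\E\tr|\Pi\rho-\rho|\le c_*/200 .
\]
The mean spectral measure of $V$ is uniform, so $\E\tr\rho\log\rho=-\log(1-e^{-2\eta_0})$. On $[\eta_0/3,3/\eta_0]$ the function $x\log x$ has Lipschitz constant $1+\log(3/\eta_0)$. The $\ell^1$ distance between the ordered spectra of two Hermitian matrices is at most their trace distance. Hence
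\[
\liminf_N\mathcal S(\eta_0)\ge\log(1/\eta_0)-\tfrac12c_*\log R-C .
\]

\emph{From entropy to Wilson loops.} Apply Lemma \ref{gain} $\log_2R$ times. Since $\E\tr\Pi\rho_\eta(V)=1$, Jensen's inequality gives $\mathcal S(\eta)\le\log\E\tr(\Pi\rho_\eta(V))^2$. Expanding the square, we obtain
\[
\liminf_N\ \eta_0\sum_Je^{-2\eta|J|}\sum_{|I|<I_0}\frac1{I_0}\Big(1-\frac{|I|}{I_0}\Big)w_N(I,J)\ge cR^{c_*/2}.
\]
For $R^{50}\le|J|\le R^{102}$ the areas are at most $R^2$, so \eqref{rect} replaces $w_N$ by $w$ with error $O(R^{-8})$. The total error is $O(R^{-7})$, and the remaining $J$ contribute $O(1)$. With $L_J=A_0\eta_0J$, the sum over $I$ then tends to
\[
\int_{-1}^1(1-|a|)\,w(aL_J)\,da=2\mathcal F(L_J)/L_J\qquad(J>0).
\]
Therefore
\[
\eta_0\sum_{J\ge1}e^{-2\eta J}\,\mathcal F(L_J)/L_J\ge cR^{c_*/2}-C .
\]
Let $0<\alpha<\min(1,c_*/2)$. If \eqref{noarea} failed, we would have $\mathcal F(L)\le CL^\alpha$ for all $L>0$. The left side would be $O(R^\alpha)$, a contradiction.

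\emph{Non-triviality.} Suppose $|w|=1$ along a sequence of positive areas tending to $0$. Since $w$ is a characteristic function, $w(A)=e^{i\lambda A}$ for some real $\lambda$. If $\lambda\ne0$ then $\mathcal F$ is bounded, contradicting \eqref{noarea}. So $w\equiv1$.

For positive matrices, $\Tr(fgfg)\le(\Tr fg)^2$. With $f=\rho_\xi(U)$ and $g=\rho_\eta(V)$, now for arbitrary small $\eta$, this gives
\[
\xi\eta\sum_{I,J}e^{-2\xi|I|-2\eta|J|}\,w_N(I,J)\le\xi\eta\sum_{I,J}e^{-2\xi|I|-2\eta|J|}\,G_N(I,J).
\]
Take $\xi=\delta/(N\eta)$ with $\delta$ fixed. Let $N\to\infty$ and then $\eta\to0$. By \eqref{rect} the left side tends to $1$. On the right, the terms with $J=0$ sum to $\delta\,\E(\tr\rho_\xi(U))^2\le C\delta$, by Lemma \ref{moments}. The others contribute at most $\chi$, by Lemmas \ref{open} and \ref{helix}(c). Letting $\delta\to0$ gives $1\le\chi$, contrary to Lemma \ref{open}. \qed

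By \eqref{noarea}, no bound $|W(A)|=O(A^{\alpha-1})$ can hold. This excludes both the area law and a perimeter law, however small $\theta$ is. The growth occurs after multiplication by $e^{iA/\theta}$, so the slow tail carries the Aharonov--Bohm phase observed in \cite{BHN}. The bound $|W|<1$ shows that the holonomy of a small rectangle is not a scalar, so the curvature fluctuates.

\section{Examples}

\subsection{Parallelograms and Triangles}

By Theorem \ref{main}(ii), every positively oriented parallelogram of area $A$ has Wilson loop $e^{-iA/\theta}w(A/\theta)$. Likewise, all triangles with the same signed area have the same Wilson loop. In particular the dependence on the side ratio of rectangles, seen in \cite{BBT} at $N\le155$ with the Wilson action, is absent from the limit constructed here. The next example shows that the choice of twist does not account for the difference.

\subsection{Other Twists}

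Fix $p\ge2$. For $N$ prime to $p$, choose $k$ with $pk\equiv1\pmod N$, and replace the weight in \eqref{model} by $Q_{t/p}(z^{-k}UVU^{-1}V^{-1})$. The case $p=2$, $k=(N+1)/2$ is the twist of \cite{BHN,BBT}. Define $W^{(p)}_{\e_1,\e_2}(\gamma)$ by \eqref{word} and \eqref{Weps} with $V^p$ in place of $V$. These are the Wilson loops of the new model along paths of the sublattice $\mathbb Z\times p\mathbb Z$. Its square lattice of spacing $a$ corresponds to $\e_1=a$, $\e_2=pa$, that is, to $2\pi\theta=pNa^2$.

\begin{proposition}
If $\e_1\le\e_2$ and $|\gamma|\le\e_2^{-1/20}$, then $|W^{(p)}_{\e_1,\e_2}(\gamma)-W(\gamma)|\le C\e_2^{1/6}$, with the same $W$ as in Theorem \ref{main}.
\end{proposition}
\pf The proof of Lemma \ref{axial}, with $x'_i=x_{i+k}-k$, gives $V=\Phi S^kO_{1/p}$. The eigenvalue paths $x_i(s)$ now run for time $1/p$. They join into
\[
y(i+r/p+s)=x_{i+rk}(s)-rk+r/p+s,\qquad0\le r<p,\quad0\le s\le1/p .
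\]
This is a Brownian bridge of variance $\beta$ and period $N/p$, conditioned on $u>0$. Parts (a) and (b) of Lemma \ref{helix} hold for it with the same $\mathbb P_\infty$, as shown at the end of the Appendix. Hence so does \eqref{kappa}.

Take $M=\lfloor\e_2^{-3/2}\rfloor$ and let $P'$ project onto the union of the blocks $B_r=B+rk$, $0\le r<p$. For $0<r<p$, the distance from $rk$ to $N\mathbb Z$ is at least $N/2p$, because $prk\equiv r$. So different blocks are at distance at least $cN$. The shift $S^k$ maps $B_r$ onto $B_{r+1}$, and $B_{p-1}$ onto $B+1$.

Let $\tilde O^{(r)}$ solve \eqref{sde} on $B_r$ with the coefficients $\tilde\kappa$ over the time interval $[r/p,(r+1)/p]$. Put $T'=P'\Phi S^kP'\bigoplus_r\tilde O^{(r)}$. The proofs of \eqref{b1} and \eqref{b2} apply to $P'$ and $T'$. The only new terms are those of \eqref{kernel} joining different blocks. Each is $O(N^{-2})$, so they add $CM^{3/2}/N$ to \eqref{b2}.

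Now write the Wilson loop as $M^{-1}\E\Tr Ph$, apply Lemma \ref{phase} with $P'$, and replace $P'VP'$ by $T'$. The extra error is $CnM^{1/2}/N\le C\e_2^{1/5}$. The matrix $T'^p$ leaves $B_0$ invariant. Given $y$, the law of each $\tilde O^{(r)}$ is invariant under conjugation by diagonal unitaries, so all phases can be moved to the left. The restriction of $T'^p$ to $B_0$ then has the law of $T$. We reach the same function $F$ as in Proposition \ref{compare}, and conclude by Lemma \ref{helix}(a) and \eqref{rate}. \qed

\appendix
\section{Proof of Lemma \ref{helix}}

We use the spectral method for Markov chains \cite{HH}. Put $Y_d=\omega_1(1)+\dots+\omega_d(1)$.

\medskip\noindent{\bf The transfer operator.} Let $\mathbf w$ be Wiener measure of variance $\beta$ on paths $\omega:[0,1]\to\mathbb R$, restricted to $\omega(1)>0$. Let $K(\omega,\omega')$ be the indicator that $\omega(1)-\omega(s)+\omega'(s)>0$ for all $s$. The operator
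\[
\mathcal K_\lambda f(\omega)=\int K(\omega,\omega')\,e^{\lambda\omega'(1)}f(\omega')\,d\mathbf w(\omega')
\]
is Hilbert--Schmidt on $L^2(\mathbf w)$ and entire in $\lambda$. Between any two paths one can insert an open set of admissible paths with large endpoint. So for real $\lambda$ the kernel of $\mathcal K_\lambda^2$ is strictly positive. By Jentzsch's theorem \cite[Ch.~V, \S6]{Sc}, the spectral radius $e^{\mathfrak p(\lambda)}$ is a simple eigenvalue with positive eigenfunctions, and the rest of the spectrum lies in a smaller disc.

For $a>0$, $K=1$ on pairs of paths satisfying $\sup_s|\omega(s)-as|<a/4$. Using $a=1/2$ and $a=2$, we see that $\mathfrak p(\lambda)-\lambda\to+\infty$ as $\lambda\to\pm\infty$. Choose $\lambda_0$ with $\mathfrak p'(\lambda_0)=1$, and put
\[
dm=e^{\lambda_0\omega(1)-\mathfrak p(\lambda_0)}d\mathbf w,\qquad\mathcal L_k=e^{-\mathfrak p(\lambda_0)}\mathcal K_{\lambda_0+ik}.
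\]
Let $f_+,f_-$ be the positive solutions of $f_+=\int K(\cdot,\omega)f_+(\omega)\,dm$ and $f_-=\int f_-(\omega)K(\omega,\cdot)\,dm$, with $\int f_-f_+dm=1$. They are bounded. Define $\mathbb P_\infty$ by the densities $f_-(\omega_1)\prod K(\omega_i,\omega_{i+1})f_+(\omega_M)$ with respect to $m^{\otimes M}$.

Near $k=0$, $\mathcal L_k$ has a simple leading eigenvalue $e^{\psi(k)}$, with $\psi(k)=ik-\chi k^2/2+O(k^3)$. Consequently
\begin{equation}\label{char}
\E_\infty e^{ikY_d}=a(k)e^{d\psi(k)}+r_d(k),
\end{equation}
where $a,r_d$ are analytic, $r_d=O(e^{-cd})$, $a(0)=1$ and $r_d(0)=0$. Stationarity forces $\E_\infty Y_d=d$ and $a'(0)=0$. Also ${\rm Var}_\infty Y_d=\chi d+O(1)$. Given the odd paths, the even paths are independent and have non-degenerate endpoints. Hence $\chi>0$.

For real $k\ne0$, $\mathcal L_k$ has spectral radius less than one. Indeed, suppose $\mathcal L_kf=e^{i\varphi}f$ with $f\ne0$. Then $|f|\le\mathcal L_0|f|$, so $|f|$ is proportional to $f_+$. Equality in the triangle inequality forces
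\[
e^{ik\omega'(1)}f(\omega')/|f(\omega')|=e^{i\varphi}f(\omega)/|f(\omega)|
\]
almost everywhere on $\{K=1\}$. Any two paths have a set of common successors of positive measure. So both sides are constant, and $k=0$.

For large $k$, write the intermediate path in $\mathcal L_k^2$ as a bridge plus a linear function. At fixed bridge the admissible endpoints form an interval, and integration by parts gives $\|\mathcal L_k^2\|\le C/|k|$. Altogether, for every $k_0>0$ and all large $n$,
\begin{equation}\label{far}
\|\mathcal L_k^n\|_1\le Ce^{-cn}(1+k^2)^{-1}\qquad(|k|\ge k_0).
\end{equation}

\medskip\noindent{\bf Proof of (a).} The weight of $n$ paths of total displacement $v$, inserted between $\omega$ and $\omega'$, is
\[
R_n(\omega,\omega';v)=\int\frac{dk}{2\pi}\,e^{-ikv}\big(\mathcal L_k^nK(\cdot,\omega')\big)(\omega).
\]
For small $k$ the last factor is $e^{n\psi(k)}(f_+(\omega)f_-(\omega')+O(k))+O(e^{-cn})$. With \eqref{far} this gives, uniformly in $\omega,\omega',v$,
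\begin{equation}\label{llt}
\sqrt{2\pi\chi n}\,R_n(\omega,\omega';v)=f_+(\omega)f_-(\omega')\,e^{-(v-n)^2/2\chi n}+O(n^{-1/2}).
\end{equation}
The tilt $e^{\lambda_0Y_N}$ is constant on $\{Y_N=N\}$. So the law of $(\omega_1,\dots,\omega_M)$ has density proportional to
\[
\prod_{i<M}K(\omega_i,\omega_{i+1})\;R_{N-M}(\omega_M,\omega_1;N-Y_M)
\]
with respect to $m^{\otimes M}$. The integral of $\prod K$ is bounded, and $\E_\infty(Y_M-M)^2\le CM$. Now \eqref{llt} proves (a). It also shows that the normalized density is at most $C\prod K$.

\medskip\noindent{\bf Proof of (b).} We may take $s\in[2,3]$. By the last bound with $M=4$, it suffices to work with a Brownian motion with drift, restricted to $u>0$ on $[s-\frac14,s+\frac14]$. The upper tail of $u(s)$ is Gaussian. On this interval $u(\cdot)-u(s)$ is a two-sided Brownian motion. Given this motion, $u(s)$ has bounded density, since it contains the independent increment $y(s+\frac34)-y(s+\frac14)$. If $u(s)<\delta$, each half of the motion must stay above $-\delta$. Hence $\mathbb P(u(s)<\delta)\le C\delta^3$, which proves (b).

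\medskip\noindent{\bf Proof of (c).} With $q_N=2\pi I/N$, cyclic invariance gives $G_N(I,0)=\sum_{d=0}^{N-1}\E e^{iq_NY_d}$. For real $q$,
\begin{equation}\label{trace}
\E e^{iqY_d}=\frac{\int e^{-ikN}\Tr(\mathcal L_{k+q}^d\mathcal L_k^{N-d})\,dk}{\int e^{-ikN}\Tr\mathcal L_k^N\,dk},
\end{equation}
and the denominator is of order $N^{-1/2}$.

Let first $I\ne0$ be fixed. By \eqref{trace} and \eqref{far}, if $d/N\to x\in(0,1)$, then $(Y_d-d)/\sqrt N$ converges in law to a centred Gaussian of variance $\chi x(1-x)$. The constraint $u>0$ is convex, so by Pr\'ekopa's theorem the law of $(Y_d)_d$ is a Gaussian times a log-concave function. For such a law, the centred absolute moments of order $r\ge1$ of a linear form are at most the Gaussian ones \cite[Theorem 5.1]{BL}. As $\E Y_d=d$, this gives $\E|Y_d-d|^r\le C_rN^{r/2}$.

For $N\nmid I$ we have $\sum_de^{iq_Nd}=0$, so
\[
G_N(I,0)=\sum_de^{iq_Nd}\big(\E e^{iq_N(Y_d-d)}-1\big).
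\]
This is at most $CI^2$, a bound that is trivial when $N\mid I$. Expanding to second order, with total remainder $O(|I|^3N^{-1/2})$, we find the limit
\[
-2\pi^2I^2\chi\int_0^1x(1-x)e^{2\pi iIx}\,dx=\chi .
\]

Let now $q_N\to q\ne0$. Split the integral in \eqref{trace} at $|k|=|q|/2$ and use \eqref{far}. This gives $|\E e^{iq_NY_d}|\le C_qe^{-c_qd}$ for $d\le N/2$. The terms $d$ and $N-d$ are complex conjugate. By (a),
\[
G_N(I,0)\to1+g(q)+g(-q),\qquad g(q)=\sum_{d\ge1}\E_\infty e^{iqY_d}.
\]
By \eqref{char}, $g$ extends meromorphically near $0$, with
\[
g(q)=\frac{a(q)}{e^{-\psi(q)}-1}+\sum_dr_d(q)=\frac iq+\frac{\chi-1}2+O(q).
\]
The odd powers cancel in $g(q)+g(-q)$, and the limit is $\chi+O(q^2)$. \qed

\noindent{\bf The period $N/p$.} For Section 5, give the last of the inserted paths a length in $[1,2)$. This replaces $K(\cdot,\omega')$ in $R_n$ by another bounded kernel, Lipschitz in $k$. In \eqref{llt}, $f_-$ becomes another bounded nonnegative function with positive integral against $f_+\,dm$; at most $p$ such functions occur. The bound $C\prod K$ on the density is unchanged, and so is the proof of (b). For (a), take $M\le N/4p$, apply the argument to $2M$ consecutive paths and discard the first $M$. By the spectral gap the others have the law $\mathbb P_\infty$, up to an additional error $Ce^{-cM}$, which is negligible in Section 5.

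\begin{thebibliography}{99}
\small
\bibitem{ADM} J. Ambj\o rn, A. Dubin and Y. Makeenko, Wilson loops in 2D noncommutative Euclidean gauge theory, parts 1 and 2, hep-th/0406187 and hep-th/0703123.
\bibitem{AMNS} J. Ambj\o rn, Y. Makeenko, J. Nishimura and R. Szabo, Lattice gauge fields and discrete noncommutative Yang--Mills theory, JHEP 05 (2000) 023.
\bibitem{BDTV} A. Bassetto, G. De Pol, A. Torrielli and F. Vian, On the invariance under area preserving diffeomorphisms of noncommutative Yang--Mills theory in two dimensions, hep-th/0503175.
\bibitem{BBT} W. Bietenholz, A. Bigarini and A. Torrielli, Area-preserving diffeomorphisms in gauge theory on a non-commutative plane: a lattice study, arXiv:0705.3536.
\bibitem{BHN} W. Bietenholz, F. Hofheinz and J. Nishimura, A non-perturbative study of gauge theory on a non-commutative plane, JHEP 09 (2002) 009.
\bibitem{BG} E. Bogomolny and O. Giraud, Eigenfunction entropy and spectral compressibility for critical random matrix ensembles, Phys. Rev. Lett. 106 (2011) 044101.
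\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, J. Funct. Anal. 22 (1976) 366.
\bibitem{CGSS} M. Cirafici, L. Griguolo, D. Seminara and R. Szabo, Morita duality and noncommutative Wilson loops in two dimensions, JHEP 10 (2005) 030.
\bibitem{CGK} J.-M. Combes, F. Germinet and A. Klein, Generalized eigenvalue-counting estimates for the Anderson model, J. Stat. Phys. 135 (2009) 201.
\bibitem{DL} A. Dahlqvist and T. Lemoine, Large $N$ limit of the Yang--Mills measure on compact surfaces II, arXiv:2201.05886.
\bibitem{Dy} F. Dyson, A Brownian-motion model for the eigenvalues of a random matrix, J. Math. Phys. 3 (1962) 1191.
\bibitem{GO} A. Gonz\'alez-Arroyo and M. Okawa, The twisted Eguchi--Kawai model, Phys. Rev. D 27 (1983) 2397.
\bibitem{Gu} F. Guerra, Uniqueness of the vacuum energy density and van Hove phenomenon in the infinite-volume limit for two-dimensional self-coupled Bose fields, Phys. Rev. Lett. 28 (1972) 1213.
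\bibitem{HH} H. Hennion and L. Herv\'e, {\it Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness}, Lecture Notes in Math. 1766, Springer, 2001.
\bibitem{HW} D. Hobson and W. Werner, Non-colliding Brownian motions on the circle, Bull. London Math. Soc. 28 (1996) 643.
\bibitem{Li} G. Lindblad, Completely positive maps and entropy inequalities, Commun. Math. Phys. 40 (1975) 147.
\bibitem{Mi} A. Mirlin, Y. Fyodorov, F.-M. Dittes, J. Quezada and T. Seligman, Transition from localized to extended eigenstates in the ensemble of power-law random banded matrices, Phys. Rev. E 54 (1996) 3221.
\bibitem{PS} L. Paniak and R. Szabo, Instanton expansion of noncommutative gauge theory in two dimensions, hep-th/0203166.
\bibitem{PR} E. Pauwels and L. C. G. Rogers, Skew-product decompositions of Brownian motions, Contemp. Math. 73 (1988) 237.
\bibitem{RT} V. Rivasseau and A. Tanas\u a, Parametric representation of ``critical'' noncommutative QFT models, math-ph/0701034.
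\bibitem{Sc} H. H. Schaefer, {\it Banach Lattices and Positive Operators}, Springer, 1974.
\bibitem{Sz} A. Schwarz, Morita equivalence and duality, Nucl. Phys. B 534 (1998) 720.
\bibitem{SW} N. Seiberg and E. Witten, String theory and noncommutative geometry, JHEP 09 (1999) 032.
\bibitem{Sh} L. Shepp, First passage time for a particular Gaussian process, Ann. Math. Statist. 42 (1971) 946.
\bibitem{SWW} C. Song, H. Weber and R. Wulkenhaar, Stochastic quantization of $\lambda\phi^4_2$-theory in 2-d Moyal space, arXiv:2502.02355.
\bibitem{Su} L. Susskind, The quantum Hall fluid and non-commutative Chern Simons theory, hep-th/0101029.
\bibitem{Wa} Z. Wang, Constructive renormalization of the 2-dimensional Grosse--Wulkenhaar model, Ann. Henri Poincar\'e 19 (2018) 2435.
\end{thebibliography}

\end{document}
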